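\documentclass[pra, aps, twocolumn, floatfix]{revtex4-1}
\usepackage{amsmath, amssymb, times}

\begin{document}
\title{Exact band populations of a trapped $^{173}$Yb Fermi gas across an orbital Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the atoms of a trapped Fermi gas are shared between the two bands of an orbital Feshbach resonance, using neither a mean-field nor a local-density approximation. For the lattice-regularized two-band Hamiltonian in the dilute limit, we prove that the band-population imbalance is non-monotonic in temperature at every detuning $\delta>0$ and for any atom number. Its global maximum lies at $T_*\simeq(\delta+2E_b)/[6\ln(\delta/\varepsilon_F)]$, where $E_b$ is the dimer binding energy and $\varepsilon_F$ the Fermi energy, and we obtain its height including the prefactor. The peak is deep in the normal phase, so it does not signal superfluidity. We also prove, at any density and temperature, that no part of the cloud consists of lower-band atoms alone, and we find the exact upper-band profile of the dilute ground state on the BCS side.
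\end{abstract}
\maketitle

\section{Introduction}

An orbital Feshbach resonance was predicted for $^{173}$Yb atoms in 2015~\cite{zhang15} and observed in the same year~\cite{pagano15,hofer15}. Its closed channel lies so near the open one that both have to be kept as bands of fermions. The band populations $N_1$ and $N_2$ are therefore basic observables.

Iskin studied the trapped gas numerically, within the mean-field and local-density approximations~\cite{iskin}. He found that the imbalance $P=(N_1-N_2)/N$ at resonance has a peak near the superfluid transition temperature $T_c$. He also found, at $T=0$ and large detuning, a normal edge containing only lower-band atoms. Both features were proposed as probes of two-band superfluidity, and corrections to the two approximations were left open.

Later work on the trap retained both approximations~\cite{vincent}. For uniform gases, Gaussian pair fluctuations have been included at $T=0$~\cite{he16}, at and above $T_c$~\cite{xu16,mondal}, and below $T_c$~\cite{kamihori}. For magnetic resonances, the closed-channel population is related to Tan's contact~\cite{werner}, whose high-temperature behavior follows from the formal virial expansion~\cite{yu,hu}. To our knowledge, neither prediction of Ref.~\cite{iskin} has been tested against the full many-body problem.

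Here we do so. We prove that the non-monotonic behavior holds in the dilute limit on both sides of the resonance and at it, and we obtain the position and height of the peak. Both differ parametrically from their mean-field values. We also prove that the purely lower-band edge does not exist at any density, and we derive the profile that replaces it in the dilute limit.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:ineq} gives two inequalities that take the place of the mean-field decoupling. Our three results are stated and proved in Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:conc}. The Appendices contain the longer estimates and the experimental context.

\section{Two-Band Model for Trap}
\label{sec:model}

We regularize the Hamiltonian of Ref.~\cite{iskin} on a cubic lattice of spacing $\ell$, and set $\hbar=k_B=m=\ell=1$:
\begin{equation}
H=\sum_{i\sigma}c^\dagger_{i\sigma}(h+\delta_i)c_{i\sigma}
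-\sum_{ijx}V_{ij}b^\dagger_{ix}b_{jx}\equiv H_0+W .
\end{equation}
Here $h=\varepsilon+v$ acts on the site index $x$, with $\varepsilon_{\mathbf k}=\sum_{\alpha=1}^3(1-\cos k_\alpha)$ and $v(x)=\omega^2|x|^2/2$. The band offsets are $\delta_1=0$ and $\delta_2=\delta/2>0$, and $b_{ix}=c_{i\downarrow x}c_{i\uparrow x}$.

The couplings are $V_{11}=V_{22}=(g_-+g_+)/2$ and $V_{12}=V_{21}=(g_--g_+)/2$. They are fixed by the scattering lengths through $1/g_\pm=G(0)-1/(4\pi a_{s\pm})$, where
\begin{equation}
G(s)=\int\!\frac{d^3k}{(2\pi)^3}\frac1{2\varepsilon_{\mathbf k}+s}
=G(0)-\frac{\sqrt s}{4\pi}+O(s).
\end{equation}
The substitution $c_2\to ic_2$ reverses the sign of $V_{12}$, so we take $V_{12}>0$. Our only assumption on the couplings is
\begin{equation}
0\le V_{11}G(0)<1<(V_{11}+V_{12})G(0).
\label{eq:ass}
\end{equation}
Appendix~\ref{app:exp} shows that it can be met with the measured scattering lengths of $^{173}$Yb.

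Let $\mathbf G(s)=\mathrm{diag}[G(s),G(s+\delta)]$. The dimer binding energy $E_b$ is the smallest $s\ge0$ for which $\mathbf V\le\mathbf G(s)^{-1}$ as matrices. By Eq.~(\ref{eq:ass}) there is a unique resonance detuning $\delta_{res}$, with $E_b>0$ below it and $\mathbf V<\mathbf G(0)^{-1}$ above it. The open-channel scattering length is given by
\begin{equation}
4\pi a=\frac{-U}{1-G(0)U},\quad
U=V_{11}+\frac{V_{12}^2G(\delta)}{1-V_{22}G(\delta)}.
\label{eq:a}
\end{equation}
We write $a'=\partial a/\partial\delta>0$ for $\delta>\delta_{res}$, and $R=-\partial a^{-1}/\partial\delta>0$ at $\delta_{res}$. For $\delta<\delta_{res}$, the effective mass of the lowest dimer is $M$ and its closed-channel weight is $Z_c$.

As in Ref.~\cite{iskin}, we use the grand-canonical state with a common chemical potential $\mu$. It is adjusted to a mean atom number $N\ge1$, and $T=0$ means the limit $T\to0$ at fixed $N$. We set $\beta=1/T$ and $\varepsilon_F=k_F^2/2=\omega(3N)^{1/3}$. The density of band $i$, summed over spin, is $n_i(x)$.

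By the dilute limit we mean $\varepsilon_F\to0$ at fixed $\mathbf V$ and $\delta$. The symbol $\simeq$ means that the ratio of the two sides tends to one. The positive constants $c$ and $C$ depend only on $\mathbf V$ and $\delta$.

\section{Exact Inequalities for Pairing}
\label{sec:ineq}

The first inequality expresses stability against clustering. For the single-band zero-range gas, stability was recently proved in Ref.~\cite{stab}. We need a lattice form, and include its short proof.

Let $\xi$ be a one-body operator, and let $\Pi$ be a spectral projector on whose range $\xi$ is positive. Define $\tilde b_x=(\Pi c_\downarrow)_x(\Pi c_\uparrow)_x$ and $\Gamma_x=[\Pi/(2\xi)]_{xx}$. Then
\begin{equation}
\sum_\sigma c_\sigma^\dagger\,\xi\Pi\,c_\sigma\ \ge\ \sum_x\tilde b_x^\dagger\tilde b_x/\Gamma_x .
\label{eq:pair}
\end{equation}
To see this, put $c_{\sigma x}(t)=(e^{-t\xi}\Pi c_\sigma)_x$. Fermi statistics gives $\int_0^\infty\|c_{\sigma x}(t)\|^2dt=\Gamma_x$. Since $\tilde b_x=\int_0^\infty(c_{\uparrow x}\dot c_{\downarrow x}-c_{\downarrow x}\dot c_{\uparrow x})dt$, the Cauchy-Schwarz inequality gives, for any state $\Psi$,
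\[
\|\tilde b_x\Psi\|^2\le2\Gamma_x\sum_\sigma\int_0^\infty\|\dot c_{\sigma x}(t)\Psi\|^2dt .
\]
Equation~(\ref{eq:pair}) follows from $\sum_x\int_0^\infty\dot c^\dagger_{\sigma x}\dot c_{\sigma x}dt=c_\sigma^\dagger\xi\Pi c_\sigma/2$.

We apply Eq.~(\ref{eq:pair}) to each band, with $\Pi=1$ and $\xi=\varepsilon+\delta_i+E_b/2$. Since $\mathbf V\le\mathbf G(E_b)^{-1}$, we obtain
\begin{equation}
H'\equiv H+\tfrac12E_b\hat N\ \ge\ \sum_xv(x)\,\hat n(x),
\label{eq:stab}
\end{equation}
where $\hat n(x)$ counts all atoms on site $x$. In particular, all thermal traces converge. They may be computed in a finite box, which is then sent to infinity.

The second inequality is Lieb's spin-reflection positivity~\cite{lieb,kubo}. Write the Fock space as a product of its $\uparrow$ and $\downarrow$ parts. Then
\[
W=-\sum_{ijx}V_{ij}\,(c^\dagger_{ix}c_{jx})\otimes(c^\dagger_{ix}c_{jx}),
\]
where all $V_{ij}\ge0$ and all operators are real in the occupation basis. Let $O$ and $O'$ be real operators that conserve the atom number. Expanding in $W$ expresses $\langle O\otimes O'\rangle$ as a positive superposition of products $\mathrm{Tr}(OS)\,\mathrm{Tr}(O'S)$ with real $S$. Hence $\langle O\otimes O'\rangle^2\le\langle O\otimes O\rangle\langle O'\otimes O'\rangle$. With $D_x=\langle b^\dagger_{1x}b_{1x}\rangle$, this gives
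\begin{equation}
D_x\ge\tfrac14n_1(x)^2,\qquad
\langle\hat n_{1\uparrow x'}\hat n_{1\downarrow x}\rangle\le\sqrt{D_xD_{x'}} .
\label{eq:rp}
\end{equation}

\section{Band Populations for a $^{173}$Yb Fermi gas}
\label{sec:results}

\subsection{Absence of a purely lower-band edge}

\textit{Result 1.} Let $\chi_x\ge0$ be a bounded weight with $\chi_x\le2\chi_{x'}$ for all neighboring sites. At every temperature, density and detuning,
\begin{equation}
\sum_x\chi_xn_2(x)\ge\frac{\sum_x\chi_xn_1(x)^2}{8+2B^2},\qquad
B=\frac{\delta+10}{V_{12}} .
\label{eq:local}
\end{equation}
Moreover, $n_2(x)=0$ implies $n_1(x)=0$.

The choice $\chi_x=2^{-|x-x_0|}$ makes Eq.~(\ref{eq:local}) a local statement around any point $x_0$, with a resolution of a few lattice spacings.

\textit{Proof.} In equilibrium $\langle[H,b^\dagger_{2x}b_{1x}]\rangle=0$. The trap drops out of this commutator. With the projectors $d_i=b^\dagger_{ix}b_{ix}$ and $e_i=b_{ix}b^\dagger_{ix}$, and using spin symmetry, the identity reads
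\begin{align*}
V_{12}&\langle d_1e_2-e_1d_2\rangle=\delta\langle b^\dagger_{2x}b_{1x}\rangle\\
&-\sum_{x'}\langle c^\dagger_{2\uparrow x'}c^\dagger_{2\downarrow x}b_{1x}
-b^\dagger_{2x}c_{1\downarrow x}c_{1\uparrow x'}\rangle ,
\end{align*}
where $x'$ runs over the six neighbors of $x$.

Put $\nu_x=n_2(x)/2$. On the left we use $d_1+e_1\le1$ and $d_2\le1-e_2\le\hat n_2(x)$. On the right we use the Cauchy-Schwarz inequality, the norm $\|\sum_{x'}c_{2\uparrow x'}\|=\sqrt6$, and Eq.~(\ref{eq:rp}). This gives
\[
V_{12}(D_x-2\nu_x)\le\sqrt{\nu_x}\Big[(\delta+\sqrt6)\sqrt{D_x}+\sum_{x'}(D_xD_{x'})^{1/4}\Big].
\]
If $\nu_x=0$, then $D_x=0$, and so $n_1(x)=0$.

Now sum with the weight $\chi_x$, and denote weighted sums by bars. H\"older's inequality and $\sqrt6+6\cdot2^{1/4}<10$ give $\bar D\le2\bar\nu+B(\bar\nu\bar D)^{1/2}$. Therefore
\begin{equation}
\bar D\le(4+B^2)\bar\nu .
\label{eq:D}
\end{equation}
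The first inequality in Eq.~(\ref{eq:rp}) completes the proof. $\square$

\subsection{Peak of the band-population imbalance}

Let $\lambda=\ln(\delta/\varepsilon_F)$, and define
\begin{equation}
T_0=\frac{\delta+2E_b}{6\lambda},\qquad f_0=\frac{A\varepsilon_F^3}{T_0^p},\qquad
\gamma=\frac{\delta}{\delta+2E_b},
\end{equation}
where
\begin{equation}
(A,p)=\begin{cases}
\big(Z_c(M/2)^{3/2}/6,\ 3\big),&\delta<\delta_{res},\\
\big(R/(6\sqrt\pi),\ 5/2\big),&\delta=\delta_{res},\\
\big(a'/(12\sqrt\pi),\ 3/2\big),&\delta>\delta_{res}.
\end{cases}
\label{eq:Ap}
\end{equation}

\textit{Result 2.} In the dilute limit, uniformly in $N\ge1$, the imbalance $P(T)$ is non-monotonic. Every temperature $T_*$ at which it takes its maximum over $0\le T<\infty$ obeys $T_*\simeq T_0$, and
\begin{equation}
1-P(T_*)\simeq\begin{cases}
2f_0,&\delta\ge\delta_{res},\\[2pt]
\Big(2+\dfrac{\delta}{E_b}\Big)\Big(\dfrac{2E_bf_0}{\delta}\Big)^{\gamma},&\delta<\delta_{res}.
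\end{cases}
\label{eq:height}
\end{equation}
The gas is normal at $T_*$, in the sense that $|\langle b^\dagger_{ix}b_{jx'}\rangle|\le Ce^{-c|x-x'|/\lambda}$.

At resonance, for example, the peak is at $T_*\simeq\delta/(6\lambda)$ and
\begin{equation}
1-P(T_*)\simeq12\sqrt{\frac{6\delta}{\pi}}\,R\,
\Big(\frac{\varepsilon_F}{\delta}\Big)^{3}\ln^{5/2}\frac{\delta}{\varepsilon_F}.
\end{equation}
Thus $T_*/\varepsilon_F\to\infty$. Mean-field theory instead treats the resonant gas as ideal above $T_c\sim\varepsilon_F$. It therefore places the peak at $T\lesssim\varepsilon_F$, with $1-P$ exponentially small in $\delta/\varepsilon_F$.

\textit{Proof.} We minimize $f=N_2/N=(1-P)/2$. The claimed minimum is of size $\varepsilon_F^{3\gamma+o(1)}$. We treat the temperatures above and below $T_1=\lambda^{-3}$ separately.

(i) \textit{Expansion for $T\ge T_1$.} Set $z=e^{\beta\mu}$, $y=ze^{\beta E_b/2}$, $\tau=\min(T,1)$ and $\mathcal N=\sum_xe^{-\beta v(x)}$. The one-body trace $Q=\mathrm{tr}\,e^{-\beta h}$ lies between $e^{-3\beta}\mathcal N$ and $\mathcal N$. Appendix~\ref{app:conv} proves that, for $y\le c\tau^3$,
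\begin{align}
N_2&=2zQe^{-\beta\delta/2}[1+O(z)]+2z^2I_2+O(\mathcal Ny^3\tau^{-9}),\nonumber\\
N_1&=2zQ[1+O(z)]+2z^2I_1+O(\mathcal Ny^3\tau^{-9}),
\label{eq:vir}
\end{align}
and $|\langle b^\dagger_{ix}b_{jx'}\rangle|\le Ce^{-c\tau|x-x'|}$. Here $I_i$ is the trace of $e^{-\beta H}-e^{-\beta H_0}$ over one $\uparrow\downarrow$ pair in band $i$. It satisfies $0\le I_i\le C\mathcal Ne^{\beta E_b}\tau^{-6}$.

Appendix~\ref{app:two} shows that $I_2\ge c\mathcal NT^3e^{\beta E_b}$ for $T_1\le T\le1$. If in addition $T\to0$, it gives
\begin{equation}
Q\simeq T^3/\omega^3,\qquad I_2\simeq6AT^{6-p}e^{\beta E_b}/\omega^3 .
\label{eq:QI}
\end{equation}

At $y=\varepsilon_F$, Eq.~(\ref{eq:vir}) gives at least $c\varepsilon_F^2\tau^{9/2}/\omega^3$ atoms. This exceeds $N=\varepsilon_F^3/(3\omega^3)$. Since the atom number increases with $y$, the actual state has $y<\varepsilon_F$. The expansion and the correlation bound therefore apply at every $T\ge T_1$.

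(ii) \textit{Minimum over $T\ge T_1$.} For $T\ge1$ the first-order terms dominate, and $f\simeq(1+e^{\beta\delta/2})^{-1}\ge c$.

For $T_1\le T\le1$, every fixed power of $\beta$ is bounded by a power of $\lambda$. The remainders in Eq.~(\ref{eq:vir}) are then negligible compared with $N_p\equiv2z^2I_2$, and $I_1\le C\beta^9I_2$. If $N_p\ge\varepsilon_F^\gamma N$, then $f$ is far above the claimed minimum. Otherwise the pair terms are negligible in the total atom number, and
\[
f\simeq(1+e^{\beta\delta/2})^{-1}+N_p/N .
\]
This is small only if $T\to0$. In that case $z\simeq\varepsilon_F^3/(6T^3)$, so
\begin{equation}
f\simeq e^{-\beta\delta/2}+A\varepsilon_F^3\beta^pe^{\beta E_b}.
\label{eq:f}
\end{equation}
Equation~(\ref{eq:f}) does apply when $T\simeq T_0$. Indeed, $I_i\ge0$ implies $z\le[1+o(1)]\varepsilon_F^3/(6T^3)$, and hence $N_p/N\le\varepsilon_F^{3\gamma+o(1)}$ there.

Fix a small $\theta>0$. For $\beta T_0<1-\theta$, the first term of Eq.~(\ref{eq:f}) exceeds the claimed minimum by a power of $1/\varepsilon_F$. For $\beta T_0>1+\theta$ there are two cases.

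If $E_b=0$, then $f\simeq(\beta T_0)^pf_0$ in that range. Letting $\theta\to0$ shows that the minimum is $\simeq f_0$ and is attained only at $T\simeq T_0$.

If $E_b>0$, the second term is too large by a power of $1/\varepsilon_F$ in that range. The minimum is again at $T\simeq T_0$, where $f\simeq e^{-\beta\delta/2}+f_0e^{\beta E_b}$. Minimizing this expression gives Eq.~(\ref{eq:height}).

(iii) \textit{Exclusion of $T\le T_1$.} This range includes the degenerate gas, where the expansion fails. The function $\ln\Xi(\beta,y)=\ln\mathrm{Tr}\,y^{\hat N}e^{-\beta H'}$ is convex in $(\beta,\ln y)$. At $T=T_1$ this gives
\[
\ln\Xi(\tfrac\beta2,\varepsilon_F^3)\ge\ln\Xi(\beta,y)+\tfrac\beta2\langle H'\rangle+N\ln(\varepsilon_F^3/y).
\]
By Eq.~(\ref{eq:stab}), the left side is at most $4\varepsilon_F^3\sum_xe^{-\beta v(x)/2}\le CN$. Since $\Xi\ge1$ and $y\le1$, we find
\begin{equation}
\langle H'\rangle\le CN\lambda T_1=CN/\lambda^2 .
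\label{eq:en}
\end{equation}
The energy at fixed $N$ increases with $T$, so Eq.~(\ref{eq:en}) holds for all $T\le T_1$.

Suppose that $E_b=0$. By Eqs.~(\ref{eq:stab}) and (\ref{eq:en}), at least half of the atoms lie in a ball of $C(\lambda\omega)^{-3}$ sites. Hence $\sum_x(n_1+n_2)^2\ge cN\varepsilon_F^3\lambda^3$. Equation~(\ref{eq:local}) with $\chi=1$, together with $n_2\le2$, gives $f\ge c\varepsilon_F^3\lambda^3$. This is much larger than $f_0$, because $p\le5/2$.

Suppose instead that $E_b>0$. Since $H_0\ge0$, Eq.~(\ref{eq:en}) forces $-\langle W\rangle\ge E_bN/4$. By Eq.~(\ref{eq:D}) we also have $-\langle W\rangle\le C\sum_x(D_x+\nu_x)\le CN_2$. Hence $f\ge c$.

In both cases the global minimum is the one found in (ii). $\square$

Equation~(\ref{eq:f}) shows the origin of the peak. Its first term describes thermal activation into the upper band. Its second term is the closed-channel part of uncondensed pairs, which decreases on heating. Their competition does not involve an order parameter.

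\subsection{Radial profile at zero temperature}

Let $r_F=k_F/\omega$. The Thomas-Fermi density is $n_{TF}(x)=k_F^3(1-|x|^2/r_F^2)^{3/2}/(3\pi^2)$ for $|x|<r_F$, and zero outside.

\textit{Result 3.} Let $\delta>\delta_{res}$ and $T=0$. In the dilute limit with $N\to\infty$, every bounded Lipschitz function $\phi$ satisfies
\begin{equation}
\sum_x\phi(x/r_F)\big[n_2(x)-2\pi a'n_{TF}(x)^2\big]=o(k_F^3N).
\label{eq:prof}
\end{equation}
In particular, $1-P\simeq2048\,a'k_F^3/(945\pi^2)$.

The upper band thus has the profile $(1-r^2/r_F^2)^3$ and extends to the same radius as the lower band. This is the form suggested by the contact relation of Ref.~\cite{werner}. Mean-field theory misses it, because its $n_2$ at $T=0$ is proportional to the square of an exponentially small order parameter.

\textit{Proof.} Let the detuning depend on position, $\delta_x=\delta+s\phi(x/r_F)$, with $s$ small. Appendix~\ref{app:gs} shows that the ground-state energy at mean atom number $N$ is
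\begin{equation}
E(s)=E_0+\pi\sum_xa(\delta_x)n_{TF}(x)^2+o(k_F^3N),
\label{eq:E}
\end{equation}
where $E_0$ is the ideal-gas energy. The variational principle gives $E(s)-E(0)\le(s/2)\sum_x\phi(x/r_F)n_2(x)$ for both signs of $s$. We divide by $sk_F^3N$, take the dilute limit, and then let $s\to0^\pm$. This gives Eq.~(\ref{eq:prof}), and $\phi=1$ gives the imbalance. $\square$

\section{Conclusions}
\label{sec:conc}

We have tested the two signatures proposed in Ref.~\cite{iskin} against the full trapped two-band Hamiltonian. The non-monotonic imbalance survives in the dilute limit, at every detuning and for any atom number. Its peak, however, lies at $T_*\simeq(\delta+2E_b)/[6\ln(\delta/\varepsilon_F)]$ in a normal gas, so observing it does not by itself establish superfluidity. The purely lower-band edge does not survive at any density. In the dilute ground state on the BCS side, it is replaced by the profile $n_2=2\pi a'n_{TF}^2$.

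All three results hold at a fixed lattice cutoff. Results 2 and 3 are asymptotic, and do not give the position of the peak when $\varepsilon_F$ is comparable to $\delta$. We have also not determined whether the edge is superfluid at $T=0$. These questions remain open.

\appendix

\section{Convergence of the Fugacity Expansion}
\label{app:conv}

We combine Eq.~(\ref{eq:stab}) with a polymer expansion. Bounding inclusion-exclusion weights by the Schwarz lemma is a known device~\cite{yarotsky}.

Divide the lattice into cubic cells of side $L$. For a set $Y$ of cells, let $\Xi_Y=\mathrm{Tr}\,y^{\hat N}u^{\hat N_2}e^{-\beta H'}$ with the atoms confined to $Y$. Here $y$ and $u$ are complex, with $|u|\le2$. Equation~(\ref{eq:stab}) still holds under confinement. Define
\[
w(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\,\Xi_Y ,
\]
so that $\Xi=\sum_Xw(X)$. Both $\Xi_Y$ and $w$ factorize over face-connected components.

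Let $w_n(X)$ be the $n$-atom part of $w(X)$, and let $v_X$ be the minimum of $v$ on $X$. For non-empty $X$ only $n\ge1$ contributes. Counting states and using Eq.~(\ref{eq:stab}) gives
\begin{equation}
|w_n(X)|\le2^{|X|}\frac{(8L^3|y||X|)^n}{n!}\,e^{-\beta v_X}.
\label{eq:wn}
\end{equation}

For $n\le|X|/16$ this can be improved. Multiply the hopping amplitude by a complex number $\zeta$ with $|\zeta|\le2$. The Hermitian part of $H'$ drops by at most $9n$, so Eq.~(\ref{eq:wn}) acquires a factor $e^{9\beta n}$.

In the expansion in powers of $\zeta$, inclusion-exclusion keeps only the histories that visit every cell of $X$. A path of at most $L$ hops meets at most eight cells. A history with $k$ hops therefore obeys $|X|\le8(n+k/L)$, so $w_n$ vanishes at $\zeta=0$ to order at least $L|X|/16$. By the Schwarz lemma, Eq.~(\ref{eq:wn}) holds at $\zeta=1$ with the extra factor $(2^{-L}e^{9\beta})^{|X|/16}$.

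Fix a small $\epsilon>0$, and choose $L\le C/\tau$ such that $2^{-L}e^{9\beta}\le\epsilon^{16}$. For $8L^3|y|\le\epsilon^{16}$, summing the two bounds over $n$ gives
\begin{equation}
|w(X)|\le(2e\epsilon)^{|X|}e^{-\beta v_X}.
\label{eq:w}
\end{equation}

We now use the Koteck\'y-Preiss theorem~\cite{kp}, with all sums running over connected sets. If $\sum_X|w(X)|e^{|X|}\le1/7$ when the sum is restricted to the sets containing any given cell, then $\Xi\ne0$ and $|\ln\Xi|\le\sum_X|w(X)|e^{|X|}$. The number of connected sets containing a given cell grows at most exponentially with their size, so the condition holds for small $\epsilon$. Hence $|\ln\Xi|\le C\mathcal N$ for $|y|\le c\tau^3$.

The Taylor series begins with
\begin{align*}
\ln\Xi={}&2zQ(\beta)(1+ue^{-\beta\delta/2})-z^2Q(2\beta)(1+u^2e^{-\beta\delta})\\
&+z^2(I_1+u^2I_2)+\cdots .
\end{align*}
Each $I_i$ is non-negative, because every term in its expansion in the hopping and in $W$ is. Cauchy's estimates in $y$ and $u$ then give Eq.~(\ref{eq:vir}) and the upper bound on $I_i$.

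Finally, insert $b^\dagger_{ix}b_{jx'}$ into the trace, with $u=1$ and $y>0$. Number conservation forces $x$ and $x'$ into the same component $X$, whose weight again obeys Eq.~(\ref{eq:w}). The other components sum to the partition function of a smaller region, which is at most $\Xi$. Since $|X|\ge c|x-x'|/L$, the correlation is at most $Ce^{-c|x-x'|/L}$.

\section{Two-Body Contribution}
\label{app:two}

We first remove the trap, for $T_1\le T\le1$. Both $Q$ and $I_2$ are sums of positive weights over closed histories, of $n=1$ atom and of $n=2$ atoms that meet, respectively. A history with $k$ hops has diameter at most $k$. The sum of its trap factor over all translations is Gaussian, and equals
\[
(2\pi T/n)^{3/2}\omega^{-3}\big[1+O(\beta\omega^2k^2)+O(e^{-cT/\omega^2})\big].
\]
Without the trap, the total weight per site is at least $e^{-C\beta}$. Doubling the hopping makes it at most $e^{C\beta}$. The mean of $2^k$ is therefore at most $e^{C\beta}$, and the mean of $k^2$ is at most $C\beta^2$.

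Since $\omega\le\varepsilon_F$, the relative error $O(\beta^3\omega^2)$ vanishes uniformly in $N$. This gives $Q\simeq T^3/\omega^3$ for $T\to0$. It also gives $I_2\simeq(\pi T)^{3/2}\omega^{-3}q$, where $q>0$ is the corresponding trace per site in the uniform lattice.

We evaluate $q$ in the manner of Beth and Uhlenbeck~\cite{bu}. At total momentum $\mathbf K$, the continuum starts at $E_K=2\sum_\alpha[1-\cos(K_\alpha/2)]$ and the interaction has rank at most two. Therefore
\begin{equation}
q=\int\!\frac{d^3K}{(2\pi)^3}e^{-\beta E_K}\!\int\!\frac{ds}{2\pi i}\,e^{\beta s}\,\partial_\delta\ln\mathcal D ,
\end{equation}
where $\mathcal D=(1-V_{22}G_2)(1-G_1U)$. Here $U$ is given by Eq.~(\ref{eq:a}) with $G_2$ in place of $G(\delta)$, and
\[
G_i=\int\!\frac{d^3k}{(2\pi)^3}\frac1{s+2\delta_i+2\sum_\alpha\cos\frac{K_\alpha}2(1-\cos k_\alpha)} .
\]
For small $K$ and $s$, with $|\arg s|\le3\pi/4$, we have
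\[
G_1=G_1|_{s=0}-\frac{\sqrt s}{4\pi}[1+O(K^2)]+O(s),
\]
where $G_1|_{s=0}=G(0)+O(K^2)$. The function $G_2$ is analytic there.

Next we show that only small $K$ matters. For positive one-atom energies $\xi$ and $\xi'$,
\[
\frac1{4\xi}+\frac1{4\xi'}-\frac1{\xi+\xi'}=\frac{(\xi-\xi')^2}{4\xi\xi'(\xi+\xi')}.
\]
At total energy $-E_b$, each $G_i$ is therefore below its $K=0$ value by at least $cK^2$. Thus the spectrum lies strictly above $-E_b$ for $K\ne0$.

For small $K$ and $E_b>0$, the bottom of the spectrum is a simple pole at $-E_b+K^2/(2M)+O(K^4)$, with $0<M<\infty$. For small $K$ and $E_b=0$, any zero of $\mathcal D$ has $s=O(K^4)$, so the bottom is at $E_K-O(K^4)$. In all cases the bottom is at least $-E_b+cK^2$. By Duhamel's formula, the momenta $|K|>T^{1/3}$ then contribute at most $C\beta e^{\beta E_b}\exp(-cT^{-1/3})$.

For $E_b>0$ the lowest pole dominates, and its residue at $K=0$ is $Z_c$. For $E_b=0$ and $|K|\le T^{1/3}$, we use the contour $s=T(1+te^{\pm3\pi i/4})$ with $t\ge0$, on which $K^2\ll|s|^{1/2}$. For small $s$, Eq.~(\ref{eq:a}) gives
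\[
\partial_\delta\ln\mathcal D=\begin{cases}
Rs^{-1/2}[1+o(1)],&\delta=\delta_{res},\\
\mathrm{const}-a's^{1/2}[1+o(1)],&\delta>\delta_{res}.
\end{cases}
\]
The $s$-independent term integrates to zero. The $s$ integrals are thus $R(T/\pi)^{1/2}$ and $a'T^{3/2}/(2\sqrt\pi)$, and the $K$ integral is $(T/\pi)^{3/2}$. Hence, as $T\to0$,
\[
q\simeq Z_c\Big(\frac{MT}{2\pi}\Big)^{3/2}e^{\beta E_b},\qquad
\frac{RT^2}{\pi^2},\qquad\frac{a'T^3}{2\pi^2}
\]
below, at and above the resonance, respectively. This proves Eq.~(\ref{eq:QI}). Since $q$ is positive and continuous, it also gives $q\ge cT^3e^{\beta E_b}$ for all $T\le1$.

\section{Ground-State Energy}
\label{app:gs}

Equation~(\ref{eq:E}) is an attractive two-band analog of the dilute-gas formula of Ref.~\cite{lss}. Let $\mu_0\simeq\varepsilon_F$ be the Fermi level of the ideal gas, and let $\rho_x$ be its density per spin.

We use standard one-body facts. Weyl's law gives $\sum_x|2\rho_x-n_{TF}(x)|=o(N)$, and shows that a window of width $o(\varepsilon_F)$ around $\mu_0$ contains $o(N)$ levels. The bound $(e^{-th})_{xx}\le(e^{-t\varepsilon})_{xx}$ shows that the levels below $2\mu_0$ have a total density of at most $Ck_F^3$.

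With $\mathbf e=(1,0)$, completing the square gives
\begin{equation}
4\pi a=\min_{\mathbf p}\big[\mathbf p^\dagger\mathbf G(0)^{-1}\mathbf p-(\mathbf e+\mathbf p)^\dagger\mathbf V(\mathbf e+\mathbf p)\big].
\label{eq:var}
\end{equation}
The first term is the least value of $\sum_i\langle\eta_i|2\varepsilon+2\delta_i|\eta_i\rangle$ over two-component functions with $\boldsymbol\eta(0)=\mathbf p$. The minimum can thus be approached within any $\epsilon>0$ by an $\boldsymbol\eta$ of finite support.

\textit{Upper bound.} Divide the lattice into cubes of a large fixed side $L$. In each cube choose a number-conserving unitary that acts only when the cube holds exactly two atoms. It maps the constant lower-band $\uparrow\downarrow$ wave function $\mathbf e$ to $[1+O(L^{-3})][\mathbf e+\boldsymbol\eta(x-x')]$, with $\boldsymbol\eta$ chosen for the local detuning. We apply the product $\mathcal U$ of these unitaries to the ideal gas.

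The operator $\mathcal U^\dagger H\mathcal U-H_0$ is a sum of terms on one cube or on two adjacent cubes. Each term vanishes unless those cubes hold at least two atoms. By Wick's theorem, configurations with three or more atoms contribute $O(k_F^6N)$ in total. The variations of $v$ and $\delta_x$ across a cube contribute $o(k_F^3N)$.

At fixed $x-x'$, the ideal-gas kinetic energy bounds $\sum_x|\langle c^\dagger_{1\sigma x}c_{1\sigma x'}\rangle-\rho_x|$ by $O(k_FN)$. The two-atom configurations can therefore be replaced by the constant wave function with weight $\rho_x^2$, at a total cost $O(k_F^4N)$. Each cube then contributes at most $\rho_x^2[L^3(4\pi a(\delta_x)+\epsilon)+O(L^2)]$. We take the dilute limit, then $L\to\infty$, and then $\epsilon\to0$. This gives Eq.~(\ref{eq:E}) as an upper bound.

\textit{Lower bound.} Let $H_{ex}\ge0$ be $H_0-\mu_0\hat N$ minus its minimum. We apply Eq.~(\ref{eq:pair}) to the upper band with $\Pi=1$ and $\xi=h+\delta_x/2-\mu_0$. Since $\delta_x$ varies slowly, $\Gamma_x\le G(\delta_x)+o(1)$.

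For the lower band we take $\xi=h-\mu_0$, and let $\Pi$ project on $h>2\mu_0$. Then $\Pi/(2\xi)\le(2h)^{-1}+3\mu_0(h+\mu_0)^{-2}$. The heat-kernel bound gives $\Gamma_x\le G(0)+Ck_F$.

Write $r_x=b_{1x}-\tilde b_{1x}$. We keep a small fraction $\theta$ of $H_{ex}$, and use the rest to complete the square as in Eq.~(\ref{eq:var}):
\[
E-E_0\ge\theta\langle H_{ex}\rangle+\sum_x[4\pi a(\delta_x)-C\theta-o(1)]\langle r_x^\dagger r_x\rangle .
\]
Each term of $r_x$ contains an annihilator of levels below $2\mu_0$, whose squared norm is at most $Ck_F^3$. Hence $\sum_x\langle r_x^\dagger r_x\rangle\le Ck_F^3N$. Since $E\le E_0$, it follows that $\langle H_{ex}\rangle\le Ck_F^3N/\theta$.

The number of particles and holes farther than $k_F^{1/2}\mu_0$ from the Fermi level is then $O(k_F^{1/2}N/\theta)$. The remaining window contains $o(N)$ levels. There are thus $o(N)$ excitations in all.

Let $c^F$ be the part of the lower-band field inside the Fermi sea. Each term of $r_x-c^F_{\downarrow x}c^F_{\uparrow x}$ has one factor of squared norm $O(k_F^3)$, and one that annihilates an excited particle. Similarly, $c^{F\dagger}_{\sigma x}c^F_{\sigma x}$ equals the density of the filled sea minus the hole density. Therefore
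\[
\sum_x|\langle r_x^\dagger r_x\rangle-\rho_x^2|=o(k_F^3N).
\]
Letting $\theta\to0$ after the dilute limit proves Eq.~(\ref{eq:E}).

\section{Experimental Context}
\label{app:exp}

For $^{173}$Yb, $a_{s+}\approx1900a_0$ and $a_{s-}\approx200a_0$, where $a_0$ is the Bohr radius~\cite{pagano15,hofer15}. With a very large cutoff, as in Ref.~\cite{iskin}, the model also contains a deep dimer of size $a_{s-}$. The resonant branch is then only metastable~\cite{he16}, and earlier work removed this dimer by hand~\cite{mondal,kamihori}.

We remove it through the cutoff. Since $4\pi G(0)\approx3.176$, the choice $\ell=1200a_0$ gives $g_+G(0)\approx1.25$ and $g_-G(0)\approx-1.12$. Both scattering lengths are reproduced, only the shallow dimer exists, and Eq.~(\ref{eq:ass}) holds. If the small $a_{s-}$ is instead set to zero, $\ell$ may be arbitrarily small.

The constant in Result 1 depends on the cutoff. In Results 2 and 3, the cutoff enters the formulas only through two-body quantities. For reference, the zero-range model has $R=(a_{s+}+a_{s-})^3/[4(a_{s+}-a_{s-})^2]\approx800a_0$.

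The density of Ref.~\cite{iskin} corresponds to $\delta_{res}\approx3.14\varepsilon_F$, or $\lambda\approx1.1$. Result 1 applies at this density, but the asymptotic formulas are not controlled there. Formally they give $T_0\approx0.46\varepsilon_F$, which happens to be close to the mean-field $T_c\approx0.45\varepsilon_F$. Lowering the density at fixed magnetic field separates the two temperatures.

\end{document}
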